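\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\real}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Identification of Misbehaving Agents in Consensus Networks:\\ The Optimal Number of Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a linear consensus network with connectivity $\kappa>2f$, every well-behaving agent can generically identify $f$ malicious agents. This paper determines how many rounds it needs. Let the network have $n$ agents, and let the observing agent have $d$ neighbors. First, we prove that for almost all consensus weights the observer recovers the initial state after $\lceil (n-1-d)/(\kappa-2f)\rceil$ rounds, and from then on follows the network state, and hence every misbehavior, with a lag of $\lceil (n-1-d)/(\kappa-2f+1)\rceil$ rounds. Second, we prove the same for almost all symmetric weights, a class of average consensus protocols that the earlier genericity theorems do not cover. Third, we show that both numbers are optimal for all $n$, $d$, $\kappa$ and $f\ge1$. The first cannot be lowered by time-varying weights or by memory, and it is exact in every network with $d=\kappa$. In an arbitrary network, generic weights are within a logarithmic factor of the fastest linear protocol. Fourth, we identify up to $\kappa-1$ faulty agents, for almost all of their inputs, in polynomial time.
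\end{abstract}

\section{Introduction}

In a linear consensus algorithm each agent repeatedly replaces its value by a weighted average of the values that it hears. A single agent that ignores the rule can move the outcome anywhere. The other agents can defend themselves by comparing their measurements with a model of the network. Such a defense is judged by the number of intruders that it tolerates and by the time that it needs to expose them.

The tolerable number of intruders is well understood, and its dependence on connectivity goes back to Dolev \cite{Dolev}. Pasqualetti, Bicchi and Bullo \cite{PBB} proved that, for almost every consensus matrix on a $\kappa$-connected graph, all inputs of $\lfloor(\kappa-1)/2\rfloor$ misbehaving agents are identifiable, and that any $\kappa-1$ agents have some identifiable input. Sundaram and Hadjicostis \cite{SH11} obtained the threshold $\kappa\ge 2f+1$ for unconstrained linear iterations, and they bounded the number of rounds by the size of the network. Later work treats corrupted links \cite{SRP} and general cyber-physical systems \cite{PDB}.

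Less is known about time. To our knowledge, bounds that improve with the topology are available only when all agents behave well. In that case the generic number of rounds is at most the size of the largest tree in a suitable spanning forest \cite{SH10}. Together with the Gy\H{o}ri--Lov\'asz partition theorem \cite{Lovasz}, this gives our first bound for $f=0$, $d=\kappa$ and unconstrained weights. Bounds of this type need not be exact \cite{Zhang}. They also do not extend directly to misbehaving agents: deleting edges changes the outputs that an attacker can produce, so a good subgraph does not by itself certify a generic matrix.

The genericity theorems in \cite{PBB,SH11} also leave out symmetric weights. These are the usual choice for average consensus, but they form a set of measure zero among all weights. Structural controllability under symmetry is studied in \cite{Menara}, without unknown inputs.

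Our contributions are the following. For $f$ malicious agents and an observer with $d$ neighbors, put
\begin{equation}\label{headline}
T=\left\lceil\frac{n-1-d}{\kappa-2f}\right\rceil,\qquad
\Delta=\left\lceil\frac{n-1-d}{\kappa-2f+1}\right\rceil .
\end{equation}
We prove that, generically, the observer knows the network state $x(t)$ by round $\max\{T,t+\Delta\}$, and knows who misbehaved at time $t$ by round $\max\{T,t+\Delta+1\}$. This holds for consensus matrices on directed graphs, and for symmetric consensus matrices on undirected graphs. Compared with \cite{SH11}, the time is divided by the spare connectivity $\kappa-2f$. We prove matching lower bounds for both $T$ and $\Delta$. For networks whose connectivity misrepresents their bottlenecks, we give a second bound that is always within a logarithmic factor of the optimum. Finally, we sharpen the statement of \cite{PBB} on faulty agents, and we replace its search over sets of agents by $n-1$ rank tests.

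The main step of the proof arranges the agents in groups of increasing slowness, in such a way that each group costs the observer one round. Several ingredients are borrowed. Time-scale separation is a classical device \cite{KKO}. The link between zeros at infinity and shortest disjoint paths is found in \cite{vdW,Murota}. The lower bound on $T$ adapts the Singleton bound of network error correction \cite{YC}. The test for faulty agents combines the subspace idea of \cite{Schmidt} with persistency of excitation \cite{Willems}.

Section~\ref{prelim} collects standard facts, and Section~\ref{model} describes the model. Section~\ref{lower} contains the lower bounds, and Section~\ref{generic} shows that generic weights attain them. Section~\ref{faulty} treats faulty agents. Examples and open questions are in Sections~\ref{examples} and~\ref{conclusion}.

\section{Notation and preliminary concepts}\label{prelim}

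We write $M_{R,X}$ for the submatrix of $M$ with rows $R$ and columns $X$, and we identify $\real^X$ with the vectors supported on $X$. A property is \emph{generic} in a real vector space if it holds outside the zero set of a nonzero polynomial. Finitely many generic properties hold simultaneously at a generic point. If a matrix with polynomial entries has full column rank at one point, then it has full column rank generically.

Consider a bipartite graph with sides $U$ and $R$, and let $\Gamma(X)$ be the set of neighbors of $X\subseteq U$. By the K\"onig--Ore formula \cite{LP}, a maximum matching has size
\begin{equation}\label{ore}
\min_{X\subseteq U}\big(|U|-|X|+|\Gamma(X)|\big).
\end{equation}
Every subset of $U$ that is covered by a matching is covered by a maximum matching.

A polynomial matrix $P(\sigma)$ with $\nu$ columns and at least $\nu$ rows has a Smith form over the formal power series in $\sigma$ \cite{Murota}. That is, invertible row and column operations bring it to diagonal form with entries $\sigma^{q_1},\dots,\sigma^{q_\nu}$, where $0\le q_1\le\dots\le q_\nu\le\infty$ and $\sigma^\infty=0$. The sum $q_1+\dots+q_i$ is the least order at $\sigma=0$ of an $i\times i$ minor. Let $\mathcal N_k$ be the space of polynomial vectors $\xi(\sigma)$ of degree at most $k$ with $P\xi\equiv0 \pmod{\sigma^{k+1}}$. The diagonal form shows that
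\begin{equation}\label{smith}
\dim\mathcal N_k=\sum_{i=1}^{\nu}\min\{q_i,k+1\},
\end{equation}
and that all elements of $\mathcal N_k$ are divisible by $\sigma^{k+1-q_\nu}$ when $q_\nu\le k+1$.

\section{Linear consensus with misbehaving agents}\label{model}

Let $G=(V,E)$ be a strongly connected digraph on $n$ vertices, without loops. Agent $v$ hears the agents $N_v=\{i:(i,v)\in E\}$ and, as in \cite{SH11}, may also use its own value. Given a real weight $w_{vi}$ for each edge $(i,v)$, define
\[
(L(w)x)_v=\sum_{i\in N_v}w_{vi}(x_v-x_i),\qquad A(w)=I-L(w).
\]
We treat two spaces $\W$ of weights. In the \emph{directed case}, $\W=\real^E$. In the \emph{symmetric case}, $G$ is undirected and $\W$ consists of the weights with $w_{vi}=w_{iv}$. In both cases, the weights with $w_{vi}>0$ and $\sum_i w_{vi}<1$ form a nonempty open subset of $\W$ on which $A(w)$ is row stochastic and primitive. A generic property in $\W$ therefore holds for almost every consensus matrix of the corresponding class.

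Fix a well-behaving observer $j$. For $K\subseteq V\setminus\{j\}$, a \emph{$K$-execution} is a solution of
\[
x(t+1)=Ax(t)+u(t),\qquad u(t)\in\real^K .
\]
Agent $i$ misbehaves at time $t$ if $u_i(t)\ne0$. The observer knows $A$. Its output $y(t)$ consists of the entries of $x(t)$ indexed by $N_j\cup\{j\}$, and after $\tau$ rounds it has seen $y(0),\dots,y(\tau)$. Put
\[
S=N_j,\qquad d=|S|,\qquad U=V\setminus(S\cup\{j\}),\qquad \nu=|U|=n-1-d .
\]
We assume $\nu\ge1$, since otherwise $j$ measures the whole state.

For $X\subseteq U$, let $\partial X$ be the set of agents outside $X$ that hear some agent of $X$. Define
\[
\kappa_j=\min_{\emptyset\ne X\subseteq U}|\partial X|,\qquad
\varphi_m=\max_{\emptyset\ne X\subseteq U}\frac{|X|}{|\partial X|-m}\quad(0\le m<\kappa_j).
\]
The set $\partial X$ separates $X$ from $j$, so $\kappa_j\ge\kappa$ when $G$ is $\kappa$-connected. Since $\partial U\subseteq S$, we have $\kappa_j\le d$ and
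\begin{equation}\label{phi}
\nu\le(d-m)\varphi_m .
\end{equation}

\begin{definition}[Resolving matrix]
Let $\Delta\le T$. The matrix $A$ is \emph{$(m,T,\Delta)$-resolving} for $j$ if the following holds whenever $|K\cup K'|\le m$ and $\tau\ge T$: a $K$-execution and a $K'$-execution with the same outputs at times $0,\dots,\tau$ have the same states at times $0,\dots,\tau-\Delta$.
\end{definition}

Suppose that $A$ is $(2f,T,\Delta)$-resolving and that at most $f$ agents misbehave. At round $\tau\ge T$, the observer can pick any execution with at most $f$ misbehaving agents that fits its measurements. The states of that execution are correct up to time $\tau-\Delta$. Its inputs $u(t)=x(t+1)-Ax(t)$ are therefore correct up to time $\tau-\Delta-1$. Likewise, taking $K'=\emptyset$ shows that an $(m,T,\Delta)$-resolving matrix lets the observer detect the activity of up to $m$ agents.

\section{Lower bounds on the identification time}\label{lower}

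Our first bound applies to a class much larger than consensus iterations. In a \emph{linear protocol}, agent $v$ broadcasts one real number $z_v(t)$ at each time $t\ge0$. This number is a linear function, which may depend on $v$ and $t$, of $x_v(0)$ and of all that $v$ has sent or received before time $t$. A misbehaving agent adds an arbitrary input to each of its messages after time $0$. The consensus iteration is the case $z=x$.

\begin{lemma}[Cut bound]\label{cut}
Suppose that, after $\tau$ rounds of a linear protocol, agent $j$ can determine the initial values of the well-behaving agents whenever at most $f$ agents misbehave. Then $\kappa_j>2f$ and $\tau\ge\varphi_{2f}$.
\end{lemma}
\begin{proof}
Otherwise there are a nonempty $X\subseteq U$ and a set $F\subseteq\partial X$ with $|F|\le2f$ and $\tau|\partial X\setminus F|<|X|$. Consider the executions in which $x(0)\in\real^X$ and the agents of $F$ always broadcast zero. The messages of $\partial X\setminus F$ at times $1,\dots,\tau$ are fewer than $|X|$ linear functions of $x(0)$, so they all vanish for some $x(0)\neq0$. By induction on time, all agents outside $X$ then broadcast zero up to time $\tau$. In particular, $j$ receives only zeros.

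Split $F$ into sets $K$ and $K'$ of size at most $f$, and write the input of this execution as $u_K-u_{K'}$. By linearity, $j$ receives the same messages from the initial state $x(0)$ with input $u_K$ as from the zero initial state with input $u_{K'}$. The agents of $X$ behave well in both executions, and their initial values differ.
\end{proof}

\begin{theorem}[Lower bounds]\label{sharp}
Let $2f<\kappa\le d\le n-2$, and let $T$ and $\Delta$ be as in \eqref{headline}.
\begin{enumerate}
\item If $d=\kappa$, then on every graph, every linear protocol needs at least $T$ rounds for the task of Lemma~\ref{cut}.
\item For every $d$, the same is true on some $\kappa$-connected undirected graph.
\item If $f\ge1$, there is a $\kappa$-connected undirected graph on which, for every consensus matrix and every $t$, the outputs up to time $t+\Delta$ need not determine who misbehaved at time $t$.
\end{enumerate}
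All graphs here have $n$ vertices and an observer with $d$ neighbors.
\end{theorem}
\begin{proof}
Statement (i) follows from Lemma~\ref{cut} and \eqref{phi}. For (ii), choose $Z\subseteq S$ with $|Z|=\kappa$, and let $G$ be the union of the complete graphs on $S\cup\{j\}$ and on $U\cup Z$. This graph is $\kappa$-connected and $\partial U=Z$, so Lemma~\ref{cut} applies.

For (iii), put $\rho=\kappa-2f+1$. Form layers $\{j\},H_0,H_1,\dots,H_\Delta$, where $|H_0|=d-2f+1\ge\rho$, each of $H_1,\dots,H_{\Delta-1}$ has $\rho$ vertices, and $|H_\Delta|=\nu-(\Delta-1)\rho\ge1$. Join any two vertices in the same or in consecutive layers, and add a set $Z$ of $2f-1$ vertices adjacent to all others. Removing fewer than $\kappa$ vertices leaves a vertex of $Z$, or a vertex in each of $H_0,\dots,H_{\Delta-1}$. Hence the graph is $\kappa$-connected.

Start from the zero state. Let an agent $i\in H_\Delta$ apply a unit input at time $t$, and let the agents of $Z$ hold their states at zero. The disturbance advances by at most one layer per round, so the output vanishes up to time $t+\Delta$. Split $Z\cup\{i\}$ into two sets of size $f$, as in Lemma~\ref{cut}. We obtain two executions with equal outputs up to time $t+\Delta$, and $i$ misbehaves in exactly one of them.
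\end{proof}

\section{Generic identification in optimal time}\label{generic}

Fix a set $F\subseteq V\setminus\{j\}$, which plays the role of $K\cup K'$. The difference of two executions with equal outputs is supported on $U$, and it obeys the nominal update rule on
\[
R=(U\cup S)\setminus F .
\]
Consider the bipartite graph with sides $U$ and $R$ in which $i\in U$ is joined to $v\in R$ if $v=i$ or $(i,v)\in E$. A matching of $X\subseteq U$ is then an injective map $\pi:X\to R$ such that $\pi(i)=i$ or $(i,\pi(i))\in E$ for each $i$. We say that $\pi$ \emph{moves} $i$ if $\pi(i)\ne i$.

Let $|F|\le m<\kappa\le\kappa_j$, and put $r=\kappa-m$ and $\varphi=\varphi_m$. Since $\Gamma(X)=(X\cup\partial X)\setminus F$, we have
\begin{equation}\label{surplus}
|\Gamma(X)|-|X|\ge\max\{r,\,|X|/\varphi\}\qquad(\emptyset\ne X\subseteq U).
\end{equation}
We prove two bounds at once. Throughout this section, $(T,\Delta)$ is either of the pairs
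\begin{align}
T&=\lceil\nu/r\rceil,\qquad \Delta=\lceil\nu/(r+1)\rceil,\label{first}\\
T&=\Delta=\big\lfloor(\varphi+1)\big(1+\ln(d-m+1)\big)\big\rfloor.\label{second}
\end{align}

By \eqref{ore} and \eqref{surplus}, $U$ has a matching. Let $\pi_0$ be one that moves as few vertices as possible, let $Y_0$ be the set of vertices that it moves, and let $\ell=|Y_0|$. Clearly $F\cap U\subseteq Y_0$ and $\pi_0(Y_0)\subseteq (Y_0\cup S)\setminus F$. The map $\pi_0$ has no cycle in $Y_0$, because a cycle could be replaced by fixed points. Hence iterating $\pi_0$ leads from every vertex of $Y_0$ to $S$.

\begin{lemma}[Short augmenting paths]\label{augment}
For every $p\in U$, every matching of $U\setminus\{p\}$ moves at least $\ell-\Delta$ vertices.
\end{lemma}
\begin{proof}
Let $\pi$ be such a matching. Put $X_1=\{p\}$ and, as long as $\Gamma(X_k)$ lies in the image of $\pi$, put $X_{k+1}=\{p\}\cup\pi^{-1}(\Gamma(X_k))$. Then $|X_{k+1}|=1+|\Gamma(X_k)|>|X_k|$, so the process stops at some set $X_a$. Each vertex of $X_k$ is reached from $p$ by an alternating path with at most $k$ vertices on the side $U$. Thus there is an augmenting path with at most $a$ such vertices. Switching along it gives a matching of $U$ that moves at most $a$ more vertices than $\pi$. It remains to show that $a\le\Delta$.

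By \eqref{surplus}, $1+(a-1)(r+1)\le|X_a|\le\nu$, which gives $a\le\lceil\nu/(r+1)\rceil$. Also by \eqref{surplus}, $|X_{k+1}|+\varphi\ge(1+1/\varphi)(|X_k|+\varphi)$. With \eqref{phi}, this gives
\[
(1+1/\varphi)^{a-1}\le\frac{\nu+\varphi}{1+\varphi}\le d-m+1 .
\]
Since $\ln(1+1/\varphi)\ge1/(\varphi+1)$, we obtain $a\le1+(\varphi+1)\ln(d-m+1)$.
\end{proof}

For $F\cap U\subseteq Y\subseteq U$, put $R_Y=(Y\cup S)\setminus F$. A pair $(Y,Y')$ with $Y\subseteq Y'\subseteq U$ is \emph{admissible} if $Y'$ has a matching into $R_Y$, and every vertex of $Y$ has a path to $S$ inside $Y\cup S$. Informally, the new agents $Y'\setminus Y$ and the attackers can all reach $S$ through $Y$ along disjoint paths.

\begin{lemma}[Ordering of the agents]\label{growth}
There are sets $Y_0\subseteq Y_1\subseteq\cdots$ such that every pair $(Y_k,Y_{k+1})$ is admissible and $Y_T=Y_\nu=U$.
\end{lemma}
\begin{proof}
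Suppose that $Y=Y_k$ has a matching into $R_Y$ and has the required paths to $S$, as is true for $k=0$. Let $s=|U\setminus Y|$. By \eqref{ore}, a maximum matching between $U$ and $R_Y$ has size $|Y|+\min_X g(X)$, where
\[
g(X)=s-|X|+|\Gamma(X)\cap R_Y| .
\]
We have $g(\emptyset)=s$. Since $R\setminus R_Y=U\setminus Y$ has $s$ elements, \eqref{surplus} gives, for $X\ne\emptyset$,
\[
g(X)\ge\max\{r,\ |X|/\varphi,\ s-|X|\}\ge\max\{r,\ s/(\varphi+1)\}.
\]
Choose a maximum matching that covers $Y$, and let $Y_{k+1}$ be the subset of $U$ that it covers. The pair $(Y_k,Y_{k+1})$ is admissible. Each new vertex has an edge to $Y\cup S$, so the construction can continue.

Each step adds at least $\min\{r,s\}$ vertices, so $U$ is reached within $\lceil\nu/r\rceil\le\nu$ steps. Each step also adds at least $s/(\varphi+1)$ vertices. By \eqref{phi}, at most $\varphi$ vertices remain after $\lceil(\varphi+1)\ln(d-m)\rceil$ steps, and they take at most $\varphi$ further steps. The total is an integer not exceeding $(\varphi+1)(1+\ln(d-m))$.
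\end{proof}

We now turn this ordering into weights. Let
\[
\W_Y=\{w\in\W:\ w_{vi}=0\text{ for all }v\in U\setminus Y,\ i\in N_v\}.
\]
Under these weights the agents of $U\setminus Y$ are frozen. In the symmetric case they also cease to influence the other agents, and their influence will be restored by a rescaling.

\begin{lemma}[Static gain]\label{static}
Let $(Y,Y')$ be admissible, and let $Q=Y'\setminus Y$. There are $w\in\W_Y$ and a matrix $B\in\real^{R_Y\times Q}$ such that $[\,L(w)_{R_Y,Y}\ \ B\,]$ has full column rank. In the directed case $B=L(w)_{R_Y,Q}$. In the symmetric case $B_{vi}=0$ unless $(i,v)\in E$. No bound on $|F|$ is needed.
\end{lemma}
\begin{proof}
Let $\pi$ be a matching of $Y'$ into $R_Y$. The vertices of $(F\cap U)\cup Q$ are not values of $\pi$. Iterating $\pi$ from each of them therefore gives vertex-disjoint paths of $G$, with inner vertices in $Y\setminus F$ and last vertices in $S\setminus F$. Let $Y^\circ\subseteq Y\setminus F$ consist of the vertices of $Y'$ that lie on none of these paths.

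\emph{Directed case.} By strong connectivity, we can choose for each $v\in Y^\circ$ a parent in $N_v$, in such a way that following parents leads out of $Y^\circ$. Give weight $1$ to the path edges and to the edge from each parent to its child, and weight $0$ to all other edges. The edges of weight $1$ enter distinct vertices of $R_Y$, so $w\in\W_Y$. If $x\in\real^{Y'}$ and $L(w)x$ vanishes on $R_Y$, then $x$ takes equal values at the two ends of each such edge. Since $x$ vanishes on $S$, it vanishes on the paths, hence outside $Y^\circ$, and hence everywhere.

\emph{Symmetric case.} By admissibility, the parents can be chosen in $Y\cup S$. Put $B_{\pi(i),i}=-1$ for $i\in Q$, and let the other entries of $B$ be zero. Give weight $1$, in both directions, to the parent edges and to the path edges that do not start in $Q$. Give weight $0$ to all other edges. Then $w\in\W_Y$.

Suppose that $\xi\in\real^Y$, $\zeta\in\real^Q$, and that $L(w)\xi+B\zeta$ vanishes on $R_Y$. Reading the rows in $Y^\circ$ from the leaves toward the roots, we find that $\xi$ takes equal values at the ends of every parent edge. These edges thus contribute to no row. For a path $v_0,\dots,v_p$, let $c_t=\xi_{v_t}$, except that $c_0=\zeta_{v_0}$ if $v_0\in Q$. We have $c_p=0$. If $c_t=\dots=c_p=0$ with $t\ge1$, then row $v_t$ reads $-c_{t-1}=0$. Hence $\zeta=0$, and $\xi$ vanishes on the paths and therefore on $Y^\circ$.
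\end{proof}

For $Y_0\subseteq Y\subseteq U$, a \emph{$Y$-chain of length $k$} is a sequence $\xi_0,\dots,\xi_k\in\real^Y$ such that
\[
\xi_{t+1}+L(w)\xi_t\ \text{ vanishes on }R_Y\qquad(0\le t<k).
\]
Call $Y$ \emph{$k$-good} if, for some $w\in\W_Y$, the only $Y$-chain of length $k$ whose last term vanishes on $Y_0$ is zero. This is a full column rank condition, so it then holds for generic $w\in\W_Y$. The next lemma shows that a whole group of agents costs one round.

\begin{lemma}[One round for each group]\label{step}
Let $(Y,Y')$ be admissible, with $Y_0\subseteq Y$. If $Y$ is $k$-good, then $Y'$ is $(k+1)$-good.
\end{lemma}
\begin{proof}
Let $Q=Y'\setminus Y$. In the symmetric case, fix $B$ as in Lemma~\ref{static}. In the directed case, let $B=L(w)_{R_Y,Q}$ vary with $w$. A generic $w\in\W_Y$ satisfies both the conclusion of Lemma~\ref{static} and the condition for $Y$ to be $k$-good. Fix such a $w$, and consider the following system in the unknowns $\xi_0,\dots,\xi_{k+1}\in\real^Y$ and $\zeta_0,\dots,\zeta_{k+1}\in\real^Q$:
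\begin{equation}\label{frozen}
\begin{aligned}
\xi_{t+1}+L(w)\xi_t+B\zeta_t&=0\ \text{ on }R_Y &&(0\le t\le k),\\
\zeta_{t+1}&=0 &&(0\le t\le k),\\
\xi_{k+1}&=0\ \text{ on }Y_0 .
\end{aligned}
\end{equation}
In any solution, $\xi_1,\dots,\xi_{k+1}$ is a $Y$-chain of length $k$ whose last term vanishes on $Y_0$, so it is zero. The first equation at $t=0$ then gives $\xi_0=0$ and $\zeta_0=0$, by Lemma~\ref{static}. Thus \eqref{frozen} has only the zero solution.

Note that $R_{Y'}=R_Y\cup Q$. In the directed case, the rows $Q$ of $L(w)$ vanish, so the first two lines of \eqref{frozen} say exactly that $\xi_t+\zeta_t$ is a $Y'$-chain. Since $w\in\W_{Y'}$, we are done.

In the symmetric case, let $\varepsilon\ne0$. Obtain $w^\varepsilon\in\W_{Y'}$ from $w$ by giving weight $-\varepsilon B_{vi}$, in both directions, to each edge between $i\in Q$ and $v\in R_Y$. Write a $Y'$-chain for $w^\varepsilon$ as $\xi_t+\varepsilon^{-1}\zeta_t$, with $\xi_t\in\real^Y$ and $\zeta_t\in\real^Q$. After the rows $Q$ are multiplied by $\varepsilon$, its equations become
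\begin{align*}
\big(\xi_{t+1}+L(w)\xi_t+B\zeta_t\big)_v-\varepsilon\sum_{i\in Q}B_{vi}\,\xi_{t,v}&=0&&(v\in R_Y),\\
\zeta_{t+1,i}-\varepsilon\sum_{v\in R_Y}B_{vi}\,(\zeta_{t,i}-\varepsilon\xi_{t,v})&=0&&(i\in Q).
\end{align*}
Together with the condition that $\xi_{k+1}$ vanish on $Y_0$, this is a linear system that is polynomial in $\varepsilon$ and reduces to \eqref{frozen} at $\varepsilon=0$. It therefore has only the zero solution for all small $\varepsilon\ne0$.
\end{proof}

We can now prove the main result.

\begin{theorem}[Generic identification time]\label{main}
Let $0\le m<\kappa\le\kappa_j$, and let $(T,\Delta)$ be given by \eqref{first} or by \eqref{second}. In both the directed and the symmetric case, $A(w)$ is $(m,T,\Delta)$-resolving for $j$ for generic $w\in\W$.

In particular, let $G$ be $\kappa$-connected, let at most $f<\kappa/2$ agents misbehave, and let $T$ and $\Delta$ be as in \eqref{headline}. For almost every consensus matrix, and for almost every symmetric one if $G$ is undirected, each well-behaving agent determines $x(t)$ by round $\max\{T,t+\Delta\}$ and $u(t)$ by round $\max\{T,t+\Delta+1\}$.
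\end{theorem}
\begin{proof}
There are finitely many sets $F=K\cup K'$ and finitely many observers, so we may fix both. The set $Y_0$ is trivially $0$-good. By Lemmas~\ref{growth} and~\ref{step}, $U$ is $T$-good and $\nu$-good. Since $\W_U=\W$, for generic $w\in\W$ a $U$-chain of length $k\in\{T,\nu\}$ is determined by the $\ell$ entries of its last term on $Y_0$. Fix such a $w$, and write $L=L(w)$. For both values of $k$, the $U$-chains form a space of dimension at most $\ell$.

Let $P(\sigma)=(I+\sigma L)_{R,U}$, with $q_i$ and $\mathcal N_k$ as in Section~\ref{prelim}. The coefficients of an element $\sum_t\xi_t\sigma^t$ of $\mathcal N_k$ form a $U$-chain of length $k$. Taking $k=\nu$ in \eqref{smith} gives $\sum_i\min\{q_i,\nu+1\}\le\ell\le\nu$, and so $\sum_iq_i\le\ell$.

Each nonzero term in the expansion of a minor of $P$ corresponds to a matching, and it has a factor $\sigma$ for each moved vertex. By the choice of $\ell$ and by Lemma~\ref{augment},
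\[
q_1+\dots+q_\nu\ge\ell,\qquad q_1+\dots+q_{\nu-1}\ge\ell-\Delta .
\]
Hence $\sum_iq_i=\ell$ and $q_\nu\le\Delta\le T$. By \eqref{smith}, $\dim\mathcal N_T=\ell$, so every $U$-chain of length $T$ comes from $\mathcal N_T$. The elements of $\mathcal N_T$ are divisible by $\sigma^{T+1-\Delta}$. Therefore
\begin{equation}\label{late}
\xi_0=\dots=\xi_{T-\Delta}=0\quad\text{for every $U$-chain of length $T$.}
\end{equation}

Let $x$ be the difference of a $K$-execution and a $K'$-execution with equal outputs up to time $\tau\ge T$. Then $x(t)\in\real^U$ for $t\le\tau$. Writing $Dx(t)=x(t+1)-x(t)$, the vector $Dx(t)+Lx(t)$ vanishes on $R$. For each $a$ with $0\le a\le\tau-T$, the iterated differences $\xi_t=D^tx(a)$, $0\le t\le T$, thus form a $U$-chain. Since $x(a+t)=\sum_{i\le t}\binom ti\xi_i$, \eqref{late} gives $x(a+t)=0$ for $0\le t\le T-\Delta$. As $a$ varies, these times cover $0,\dots,\tau-\Delta$. The second statement is the case $m=2f$ of \eqref{first}.
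\end{proof}

Letting $\tau\to\infty$ shows that fewer than $\kappa$ agents generically have no zero dynamics. This recovers the theorem of \cite{PBB} on malicious agents and extends it to symmetric weights.

By Theorem~\ref{sharp}, neither number in \eqref{headline} can be lowered. If the connectivity of $G$ equals its minimum in-degree, then the least number of rounds in which a linear protocol can give all well-behaving agents the initial state, despite $f<\kappa/2$ malicious agents, is exactly
\[
\left\lceil\frac{n-1-\kappa}{\kappa-2f}\right\rceil ,
\]
and almost every consensus matrix attains it. In an arbitrary network, Lemma~\ref{cut} requires $\lceil\varphi_{2f}\rceil$ rounds. Since $\varphi+1\le2\lceil\varphi\rceil$, the bound \eqref{second} shows that generic weights are within the factor $2(1+\ln(d-2f+1))$ of the fastest linear protocol.

\begin{remark}[Weights with few digits]
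For the pair \eqref{first}, the proof needs two nonzero minors, of degree at most $n^2$, for each of at most $n^{m+1}$ pairs $(j,F)$. Draw the free weights independently and uniformly from $\{1,\dots,M\}/(nM)$. The result is a consensus matrix. A nonzero polynomial of degree $e$ vanishes at such a point with probability at most $e/M$ \cite{Schwartz}, so the conclusion fails with probability at most $2n^{m+3}/M$. Thus $O((f+1)\log n)$ bits for each weight suffice.
\end{remark}

\section{An identification algorithm for faulty agents}\label{faulty}

Faulty agents do not tune their inputs to the network, and more of them can be tolerated. Let $1\le k<\kappa\le\kappa_j$, and put
\[
\tau=\lceil\nu/(\kappa-k)\rceil+1 .
\]
Let $\Y(K)$ be the space of output sequences $(y(0),\dots,y(\tau))$ of $K$-executions. Let $h_i$ be the output sequence produced from the zero state by a unit input of agent $i$ at time $0$.

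\begin{lemma}[Fault signatures]\label{signature}
For generic $w\in\W$, all $i\ne j$ and all $K$ with $|K|\le k$, we have $h_i\in\Y(K)$ if and only if $i\in K$.
\end{lemma}
\begin{proof}
Only necessity needs proof. Let $i\notin K$, $F=K\cup\{i\}$ and $R=(U\cup S)\setminus F$. Since $|F|\le\kappa_j$, formula \eqref{ore} gives a matching of $U$ into $R$, so $(U,U)$ is admissible. By Lemma~\ref{static}, $L(w)_{R,U}$ has full column rank for some $w$. Then so does $A(cw)_{R,U}$ for large $c$, and hence so does $A(w)_{R,U}$ for generic $w$.

Suppose that $h_i\in\Y(K)$. By subtraction, there is an $F$-execution with zero output up to time $\tau$ in which $i$ applies only a unit input at time $0$. From time $1$ on, this is a $K$-execution. Theorem~\ref{main} with $m=k$ gives $x(1)=0$, so $Ax(0)=-u(0)$ vanishes on $R$. Since $x(0)\in\real^U$, we get $x(0)=0$ and $u(0)=0$, a contradiction.
\end{proof}

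The \emph{Subspace Identification} algorithm for agent $j$ has three steps.
\begin{enumerate}
\item Record the windows $\bar y_a=(y(a),\dots,y(a+\tau))$ for $0\le a<k\tau$.
\item Form the space $\mathcal Z=\Y(\emptyset)+\operatorname{span}\{\bar y_a\}$.
\item Report each agent $i\ne j$ with $h_i\in\mathcal Z$.
\end{enumerate}
It uses $(k+1)\tau-1$ rounds and $n-1$ rank tests on matrices of size polynomial in $n$.

\begin{theorem}[Generic identification of faulty agents]
Let $w\in\W$ be generic, and consider a $K$-execution with $|K|\le k$ and any initial state.
\begin{enumerate}
\item For generic inputs, every set $K'$ with $|K'|\le k$ that explains the outputs up to time $\tau$ contains $K$. Thus $K$ is determined after $\tau$ rounds.
\item For all inputs, Subspace Identification reports a subset of $K$. For generic inputs, it reports exactly $K$.
\end{enumerate}
\end{theorem}
\begin{proof}
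(i) Suppose that $i\in K\setminus K'$. Since $\Y(K')$ contains all free responses, the inputs of $K$ whose output lies in $\Y(K')$ form a subspace that does not depend on the initial state. By Lemma~\ref{signature}, this subspace omits the unit input of $i$ at time $0$. There are finitely many sets $K'$, and a generic input avoids all of these proper subspaces.

(ii) Every window lies in $\Y(K)$, so $\mathcal Z\subseteq\Y(K)$, and Lemma~\ref{signature} gives the first claim. Modulo $\Y(\emptyset)$, the window $\bar y_a$ is the response to $\bar u_a=(u(a),\dots,u(a+\tau-1))$. If the vectors $\bar u_a$ span $(\real^K)^\tau$, then $\mathcal Z=\Y(K)$, and the algorithm reports $K$. This rank condition holds when, for each $p$, the $p$-th agent of $K$ applies only a unit input at time $p\tau-1$, because the $\bar u_a$ then include all unit vectors. It therefore holds generically.
\end{proof}

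\section{Examples}\label{examples}

The eight-agent network in the first numerical example of \cite{PBB} is the three-dimensional cube, with $d=\kappa=3$. Against one malicious agent, generic weights reveal the initial state after $T=4$ rounds, and no linear protocol does so in three. From then on, the state is known with a lag of at most two rounds.

The ten-dimensional cube has $n=1024$ and $d=\kappa=10$. Against two malicious agents, the bound of \cite{SH11} is about a thousand rounds. The exact optimum is $\lceil1013/6\rceil=169$ rounds, and almost every symmetric consensus matrix attains it.

Now attach a new agent to five vertices of the set $U$ in this cube. The connectivity drops to $5$, and \eqref{first} gives only $1014$ rounds. However, every nonempty $X\subseteq U$ other than the new agent alone has $|\partial X|\ge10$, so $\varphi_4=1014/6=169$. By \eqref{second}, $500$ rounds suffice for $j$.

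\section{Conclusion}\label{conclusion}

Connectivity beyond the threshold $2f+1$ translates directly into speed: an observer gains $\kappa-2f$ reliable numbers in each round. We have shown that almost every consensus matrix achieves this rate, that symmetry of the weights costs nothing, and that no linear protocol has a better guarantee in terms of $n$, $d$, $\kappa$ and $f$.

Three questions remain open. For an individual network with $d>\kappa$, our bounds may still differ by a logarithmic factor. For malicious agents, as opposed to faulty ones, the observer still searches over sets of $f$ suspects. Finally, as in \cite{PBB,SH11}, measurements and arithmetic are exact, and we have not studied how many further rounds are needed to withstand noise.

\end{document}
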